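\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Volo}{\mathbf{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\MSm}{\mathsf{MSm}}
\newcommand{\rel}{\mathsf{rel}}
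\newcommand{\CC}{\mathsf{C}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Chern classes with modulus via matrix cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iwasa and Kai that the relative $K$-theory of a modulus pair has Chern classes in the relative motivic cohomology of Binda and Saito. The classes come from the kernels of matrices in which each cube coordinate enters a single column.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Binda and Saito \cite{BS} attached to a scheme $X$ and an effective Cartier divisor $D$ a subcomplex $z^i(X|D,\bullet)$ of Bloch's cycle complex \cite{Bl}. Its Nisnevich hypercohomology is meant to be the motivic counterpart of the relative $K$-theory $\KK(X,D)=\hofib(\KK(X)\to\KK(D))$. Iwasa and Kai \cite{IK} linked the two theories by Chern classes. We give a new proof of their main theorem.

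\begin{theorem}{\upshape (Theorems \ref{thm:Chern}, \ref{thm:Whitney} and \ref{thm:Bloch})}\label{thm:main}
Let $k$ be any field. Consider pairs $(X,D)$, where $X$ is equidimensional of finite type over $k$, $D$ is an effective Cartier divisor, and $X\setminus D$ is smooth. There are maps
\[
 \CC_{n,i}\colon \KK_n(X,D)\to H^{2i-n}_{\mathcal M,\Nis}(X|D,\bbZ(i))\qquad(n,i\ge0)
\]
with the following properties.
\begin{enumerate}
\item They are natural for all morphisms in $\MSm$ (Definition \ref{def:MSm}).
\item They are additive if $n>0$, and obey the Whitney sum formula if $n=0$.
\item For $D=\emptyset$ they are the Chern classes of \cite[\S7]{Bl}.
\end{enumerate}
\end{theorem}

As in \cite{IK}, the component of weight zero is the rank, and the Whitney formula concerns the total class $1+\sum_{i\ge1}\CC_{0,i}$.

The proof rests on one definition. Let $M(t_1,\dots,t_n)$ be an $r\times r$ matrix which is unipotent modulo $D$ and invertible at the vertices of the cube. Require that \emph{each variable occurs in at most one column, and linearly}. The equation $My=0$ defines a subscheme of $X\times\bbP^{r-1}\times\square^n$, and the requirement has three consequences.
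\begin{itemize}
\item $\det M$ has degree at most one in each variable. This gives the modulus condition.
\item Moving one variable changes the rank by at most one. This gives the right dimension over every point of $X$.
\item Columns can be replaced one at a time. This contracts the complex of all such matrices, locally on $X$.
\end{itemize}
So we have a resolution of $\bbZ$ with an invariant map to cycles on a \emph{constant} projective space. Taking homotopy orbits gives the Chern classes, in all ranks at once. The Whitney formula holds because the kernel of a block sum is the product of the kernels.

The proof in \cite{IK} starts from a projective bundle formula on a site fibered over $B\GL_r$, which uses the Friedlander--Lawson moving lemma. It then glues two families of cycles over an open covering. One family is defined over $k(\GL_r)$ and is brought down to $k$ by Bloch's specialization map, which relies on the localization theorem. Finally it passes to $r=\infty$ by homological stability and pro-objects. None of these steps occurs here. Apart from classical facts, we use Suslin's theorem on the Volodin space and Kai's moving lemma. Both are also used in \cite{IK}, and the second is what defines the pull-backs and products in the statement.

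Several ideas are borrowed. The use of the relative Volodin space and of the algebraic join for this problem is due to Iwasa and Kai. Their products of pencils of hyperplanes are, up to transposition, special cases of our cycles, and Lemma \ref{lem:cycle} replaces their admissibility and proper intersection arguments. The modulus criterion in that lemma is a case of \cite[Lemma 4.3]{BS}. Resolutions by configurations in general position are a standard tool of Suslin's, see \cite{NS}. The link between joins and the total Chern class goes back to Lawson and Michelsohn \cite{LM}. We do not compare our maps with those of \cite{IK} when $D\ne\emptyset$, and we do not revisit their application to henselian valuation rings.

\section{Cycles on a constant projective space}\label{sec:proj}

This section fixes notation and describes the complex in which our cycles will lie.

\subsection{Modulus pairs and cycle complexes}

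\begin{definition}\label{def:MSm}
The objects of $\MSm$ are the pairs $(X,D)$ of Theorem \ref{thm:main}. A morphism $(X',D')\to(X,D)$ is a $k$-morphism $X'\to X$ that maps the subscheme $D'$ into $D$. Coverings are Nisnevich coverings of $X$, equipped with the pull-backs of $D$. We write $X^\circ=X\setminus D$, and $I_D$ for the ideal of $D$.
\end{definition}

Let $\square^n=\bbA^n$, with faces given by equations $t_j=0,1$. Chain complexes of cubical objects are taken modulo degenerate elements, with differential $\partial=\sum_j(-1)^{j-1}(\partial_j^1-\partial_j^0)$.

A closed subset $V\subset X^\circ\times\square^n$ \emph{has modulus $D$} if
\begin{equation}\label{eq:modulus}
 v(x^*I_D)\le\sum_{j=1}^n\max\{0,-v(t_j)\}
\end{equation}
whenever $(R,v)$ is a valuation ring with fraction field $L$, $x\in X(R)$ and $(x,t)\in V(L)$. This is equivalent to the inequality of divisors required in \cite{BS} on the normalized closure of $V$ in $X\times(\bbP^1)^n$, because $(x,t)$ lifts to that normalization after an extension of $R$. We read off the following facts from \eqref{eq:modulus}.
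\begin{itemize}
\item Such a $V$ is closed in $X\times\square^n$. The condition passes to closed subsets, to $V\times\square^1$, and to inverse images under morphisms of $\MSm$.
\item A closed subset of $X^\circ\times\bbP^m\times\square^n$ has modulus $D\times\bbP^m$ if and only if its image in $X^\circ\times\square^n$ has modulus $D$.
\item A product of subsets with moduli $D$ and $D'$ has modulus $D\times X'+X\times D'$.
\end{itemize}

The complex $z^i(X|D,\bullet)$ is generated by the prime cycles of codimension $i$ which have modulus $D$ and meet all faces properly. Letting $X$ run over its \'etale schemes gives a complex $z^i$ on $X_\Nis$, and by definition
\[
 H^{2i-n}_{\mathcal M,\Nis}(X|D,\bbZ(i))=\mathbb H^{-n}(X_\Nis,z^i).
\]
Pull-backs and products are recalled in Appendix \ref{app}.

\subsection{The projective space formula}

Put
\[
 \cQ_r(X|D)=z^r(X\times\bbP^{r-1}|D\times\bbP^{r-1},\bullet),\qquad
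 \cQ=\varinjlim_r\cQ_r,\qquad \cZ=\bigoplus_{i\ge1}z^i,
\]
where $\bbP^{r-1}\subset\bbP^r$ is the hyperplane $y_{r+1}=0$. Define $\theta\colon\cZ\to\cQ$ by $\theta(V)=V\times\bbP^{i-1}$ for $V\in z^i$.

\begin{remark}\label{rem:linear}
If $L\subset\bbP^{r-1}$ is any linear subspace of dimension $i-1$, the map $V\mapsto V\times L$ is homotopic to $\theta|_{z^i}$. The homotopy is the product with a rational equivalence between $L$ and $\bbP^{i-1}$.
\end{remark}

The next statement is a case of the projective bundle formula of \cite{KL,KP}. Since our $X$ may be singular along $D$, we prove it directly.

\begin{proposition}\label{prop:proj}
The map $\theta\colon\bigoplus_{i=1}^rz^i(X|D,\bullet)\to\cQ_r(X|D)$ is a quasi-isomorphism. Hence so is $\theta\colon\cZ\to\cQ$.
\end{proposition}

\begin{proof}
Suppose first that $k$ is infinite. Write $\bbP=\bbP^{r-1}$, and let $p$ be the projection that forgets $\bbP$. Kleiman's theorem \cite{Kl} says that, given two schemes of finite type over $\bbP$, the fiber product of one with a general $\GL_r(k)$-translate of the other has at most the expected dimension. We apply it on each face. All cycles formed below lie over the image under $p$ of a cycle with modulus, or over its product with $\square^1$. So they have modulus $D$.

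Suppose that $\theta(\sum_iV_i)=\partial U$. Let $L'$ be a general linear subspace of codimension $i-1$. Then $p_*((V_j\times\bbP^{j-1})\cdot L')$ is $V_i$ for $j=i$ and zero otherwise. Thus $V_i=\partial p_*(U\cdot L')$, and $\theta$ is injective on homology.

Next let $V\in\cQ_r(X|D)$ satisfy $\partial V=0$. By the decomposition of the diagonal of $\bbP$, there is $W\in z^{r-1}(\bbP\times\bbP,1)$ with
\[
 \partial W=\Delta_\bbP-\sum_{i=1}^rL'_i\times L_i ,
\]
where $L'_i$ is linear of codimension $i-1$ and $L_i$ is linear of dimension $i-1$. Translate these data by $(g,g)$ for a general $g\in\GL_r(k)$. Then $W$ and the $L'_i$ meet $V$ properly along the first factor $\bbP$, on all faces. So $W$ acts on $V$ as a correspondence, and
\[
 \partial(W_*V)=V-\sum_ip_*(V\cdot L'_i)\times L_i .
\]
By Remark \ref{rem:linear}, the class of $V$ is in the image of $\theta$.

Now let $k$ be finite and $\ell$ a prime. A homology class of the cone of $\theta$ vanishes over the union of the extensions of $\ell$-power degree, hence over one of them. By push-forward it is killed by a power of $\ell$. Taking $\ell=2,3$ shows that it is zero.
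\end{proof}

\section{The universal Chern classes}\label{sec:univ}

We define the matrix cubes, attach cycles to them, and show that they resolve $\bbZ$. The Chern classes then follow formally.

\subsection{Matrix cubes and their cycles}

Matrices are indexed by $\bbN=\{1,2,\dots\}$ and agree with the identity outside some upper left $r\times r$ block. We then say that the matrix has \emph{size $r$} and identify it with that block.

\begin{definition}\label{def:cube}
Let $A$ be a commutative ring, $I$ an ideal, and $\sigma$ a strict partial order on $\bbN$. An \emph{$n$-cube of type $\sigma$} over $(A,I)$ is a matrix $M$ over $A[t_1,\dots,t_n]$ such that:
\begin{enumerate}
\item[(a)] each $t_j$ occurs in at most one column of $M$, and with degree at most one;
\item[(b)] $M_{ab}\equiv\delta_{ab}$ modulo $I[t_1,\dots,t_n]$ unless $a<_\sigma b$;
\item[(c)] $M$ is invertible at every vertex $t\in\{0,1\}^n$.
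\end{enumerate}
A cube over $(X,D)\in\MSm$ is a cube over $(\cO(X),I_D(X))$.
\end{definition}

These cubes form a cubical set, whose degenerate elements are those independent of some $t_j$. The $0$-cubes form a subgroup $T^\sigma(A,I)\subset\GL(A)$, which acts on the cubes by left multiplication. Condition (b) says that $M$ is unipotent triangular modulo $I$, up to a reordering of the indices. So $\det M\equiv1$ modulo $I$.

\begin{lemma}\label{lem:cycle}
Let $M$ be an $n$-cube of size $r$ over $(X,D)$, and put
\[
 Z(M)=\{My=0\}\subset X\times\bbP^{r-1}\times\square^n .
\]
\begin{enumerate}
\item $Z(M)$ lies over $X^\circ$ and has modulus $D\times\bbP^{r-1}$.
\item For each point $x\in X$ and each face $F$, the part of $Z(M)$ over $x\times F$ has dimension at most $\dim F-1$.
\item The associated cycle $\gamma(M)=[Z(M)]$ lies in $\cQ_r(X|D)$. Its formation commutes with faces, degeneracies and pull-back along every morphism of $\MSm$. Its image in $\cQ$ does not depend on $r$, and $\gamma(gM)=\gamma(M)$ for $g\in T^\sigma$.
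\end{enumerate}
\end{lemma}

\begin{proof}
(1) The determinant is linear in each column, so (a) and (b) give
\[
 \det M=1+\sum_{S\subset\{1,\dots,n\}}a_S\prod_{j\in S}t_j,\qquad a_S\in I_D(X).
\]
This function vanishes on $Z(M)$, so $Z(M)$ lies over $X^\circ$. At a point as in \eqref{eq:modulus}, some term of the sum has valuation $\le0$. For that term, $v(x^*I_D)\le v(a_S)\le-\sum_{j\in S}v(t_j)$.

(2) A face of a cube is a cube, so we may take $F=\square^n$. Work over the residue field of $x$. Let $\Sigma_j\subset\square^n$ be the closed set where $M$ has corank at least $j$. Over $\Sigma_j\setminus\Sigma_{j+1}$ the fibers of $Z(M)$ have dimension $j-1$. So it suffices to prove $\dim\Sigma_j\le n-j$, which we do by induction on $n$. For $n=0$ this is (c).

Let $n>0$ and $j>0$. Let $E$ be a component of $\Sigma_j$, and let $E'$ be the closure of its projection to the face $t_n=0$. If $\dim E>\dim E'$, then $E=E'\times\square^1$. Hence $E'\subset\Sigma_j$ and $\dim E\le(n-1-j)+1$. If $\dim E=\dim E'$, we use that setting $t_n=0$ changes at most one column. Hence $E'\subset\Sigma_{j-1}$ and $\dim E\le(n-1)-(j-1)$.

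(3) The scheme $Z(M)$ is cut out by $r$ equations in a smooth scheme. By (2) it has codimension $r$, and this remains so on every face and after every pull-back. The Koszul complex therefore remains a resolution, the higher Tor's vanish, and the pull-back of $[Z(M)]$ is the cycle of the inverse image. Enlarging $r$ adds the equation $y_{r+1}=0$. Left multiplication by $g$ does not change the ideal.
\end{proof}

\begin{remark}
Linearity in $t$ would not be enough. If $x$ is an equation of $D$, the matrix $\left(\begin{smallmatrix}1&t\\xt&1\end{smallmatrix}\right)$ has determinant $1-xt^2$, whose zero set violates \eqref{eq:modulus}.
\end{remark}

\subsection{The resolution}

Let $\bar k$ be a separable closure of $k$ and $G=\Gal(\bar k/k)$. For a $k$-algebra $A$ write $\bar A=A\otimes_k\bar k$ and $\bar I=I\bar A$. The passage to $\bar k$ is needed only when $k$ is finite.

\begin{definition}
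Let $P^\sigma(A,I)$ be the complex of $G$-invariant chains of the cubical set of cubes of type $\sigma$ over $(\bar A,\bar I)$. Let $P^\sigma_r\subset P^\sigma$ be the part of size $r$. Let $\varepsilon\colon P^\sigma\to\bbZ$ be the sum of the coefficients in degree $0$.
\end{definition}

Thus $P^\sigma$ is a presheaf of complexes of $T^\sigma$-modules on $\MSm$. Its stalks are its values on the henselian local rings. Invariant cycles over $\bar k$ are the same as cycles over $k$. So Lemma \ref{lem:cycle}, applied over $\bar k$, gives $T^\sigma$-invariant chain maps $\gamma\colon P^\sigma\to\cQ$. They are compatible with pull-backs and with inclusions $\sigma\subset\tau$.

\begin{lemma}\label{lem:resolution}
Let $A=\cO^h_{X,x}$ and $I=I_DA$. Then $\varepsilon\colon P^\sigma_r(A,I)\to\bbZ$ is a quasi-isomorphism for every $r$. Hence so is $\varepsilon\colon P^\sigma(A,I)\to\bbZ$.
\end{lemma}

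\begin{proof}
The identity matrix shows that $\varepsilon$ is surjective. Let $c$ be a chain with $\partial c=0$ and $\varepsilon(c)=0$. We must show that $c$ is a boundary.

Let $w$ be a $0$-cube of type $\sigma$ and size $r$ over $(\bar A,\bar I)$. For a cube $M$, let $M^a$ be the result of replacing its first $a$ columns by those of $w$. With a new first variable $s$, put
\[
 h_aM=(1-s)M^a+sM^{a-1}\qquad(1\le a\le r).
\]
The variable $s$ occurs only in column $a$, and condition (b) is an affine condition on each column separately. So $h_aM$ satisfies (a) and (b). Call $w$ \emph{adapted} to $c$ if $h_aM$ also satisfies (c), for all $a$ and all $M$ occurring in $c$. The operators $h_a$ preserve degeneracy and satisfy $\partial h_aM+h_a\partial M=M^{a-1}-M^a$. Moreover $M^0=M$, and $M^r=w$ is degenerate in positive degrees. Summing over $a$, we get for adapted $w$
\begin{equation}\label{eq:contract}
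 c=\partial H_wc,\qquad H_w=h_1+\dots+h_r .
\end{equation}

Suppose $x\in D$. Then $\bar I$ lies in the Jacobson radical of $\bar A$, so (b) implies (c). Hence $w=1$ is adapted, and $H_1c$ is $G$-invariant.

Suppose $x\notin D$. Then $I=A$ and (b) is vacuous. The ring $\bar A$ is semi-local, because the residue field of $A$ is finitely generated over $k$. A matrix $w$ over $\bar k$ is adapted as soon as the determinants
\[
 \det(w_1,\dots,w_a,u_{a+1},\dots,u_r)\qquad(1\le a\le r)
\]
are nonzero in every residue field of $\bar A$. Here $u$ runs over the vertices of the cubes in $c$, and subscripts denote columns. These are finitely many polynomials in $w$, and each is nonzero since it does not vanish at $w=u$. Expanding their coefficients in bases over $\bar k$, we find a nonzero polynomial $f$ over $\bar k$ such that $f(w)\neq0$ implies that $w$ is adapted.

If $k$ is infinite, choose such a $w$ over $k$ and apply \eqref{eq:contract}. If $k$ is finite, such a $w$ exists over every sufficiently large finite extension $k'$. Then $H_wc$ is fixed by $\Gal(\bar k/k')$, and the trace of \eqref{eq:contract} shows that $[k':k]c$ is a boundary in $P^\sigma_r$. Two extensions of coprime degrees finish the proof.
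\end{proof}

\subsection{Chern classes on the relative Volodin space}

The \emph{relative Volodin space} is
\[
 \Volo(A,I)=\bigcup_\sigma BT^\sigma(A,I)\subset B\GL(A).
\]
It defines a simplicial presheaf $\Volo$ on $\MSm$. For each simplex, the orders $\sigma$ such that it lies in $BT^\sigma$ have a least element, namely their intersection. Hence $\hocolim_\sigma BT^\sigma\to\Volo$ is a weak equivalence. Put
\[
 \cP=\hocolim_\sigma\,(P^\sigma)_{hT^\sigma},
\]
with homotopy orbits and homotopy colimit given by the bar constructions. By Lemma \ref{lem:resolution}, $\varepsilon$ induces a local quasi-isomorphism from $\cP$ to the chain complex $\bbZ[\Volo]$. By invariance, $\gamma$ induces $\cP\to\cQ$. By Proposition \ref{prop:global}, $\cZ$ and $\cQ$ are objects of the Nisnevich derived category $D(\MSm)$, and $\gamma$ and $\theta$ are morphisms there.

\begin{definition}\label{def:c}
The \emph{universal Chern classes} $c_i$ are the components of
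\[
 c\colon\ \bbZ[\Volo]\xleftarrow[\simeq]{\ \varepsilon\ }\cP\xrightarrow{\ \gamma\ }\cQ\xleftarrow[\simeq]{\ \theta\ }\cZ=\bigoplus_{i\ge1}z^i .
\]
\end{definition}

The base point of $\Volo$ lifts to the identity matrix in $\cP$, and $\gamma(1)=0$. So $c$ is defined on the reduced chains $\tilde\bbZ[\Volo]$.

\subsection{Chern classes on the relative $K$-theory}

We use the Bousfield--Kan $\bbZ$-completion \cite{BK} as a functorial plus construction $(-)^+$. For matrices $M$ and $N$, let $M\oplus N$ have $M$ in the odd rows and columns and $N$ in the even ones. Define $\sigma\oplus\tau$ likewise. This gives sums on $B\GL$ and on $\Volo$. We quote two classical results.

\begin{itemize}
\item (Quillen's $+=Q$ theorem for sheaves; \cite[Proposition 2.15]{Gi}, \cite[\S3]{GS}.) On $k$-schemes of finite type there is a Zariski-local equivalence of $H$-spaces $\Omega^\infty\KK\simeq\bbZ\times B\GL^+$. Here $\bbZ$ is the constant sheaf and the sum on $B\GL^+$ is $\oplus$.
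\item (Suslin \cite{Su}; see also \cite[\S11.2]{Lo}.) For every ring $R$, the space $\Volo(R,0)$ is acyclic, and $\Volo(R,0)\to B\GL(R)\to B\GL(R)^+$ is a homotopy fiber sequence.
\end{itemize}

In particular $\Volo(R,0)^+$ is contractible. So the presheaf
\[
 \bF(X,D)=B\GL(\cO(X))^+\times^h_{B\GL(\cO(D))^+}\Volo(\cO(D),0)^+
\]
is a model for the homotopy fiber of $B\GL(\cO(X))^+\to B\GL(\cO(D))^+$. Write $\KK^\rel(X,D)=\KK(X,D)$. The first result gives a local equivalence of $H$-spaces on $\MSm$
\begin{equation}\label{eq:Krel}
 \Omega^\infty\KK^\rel\simeq\bbZ^\rel\times\bF ,
\end{equation}
where $\bbZ^\rel$ is the sheaf of locally constant integer functions vanishing on $D$. Note that $\bbZ^\rel=z^0$. There is an evident pointed map $\Volo\to\bF$, compatible with $\oplus$. The following lemma is well known, compare \cite[\S11.3]{Lo}.

\begin{lemma}\label{lem:Volodin}
The map $\bbZ[\Volo]\to\bbZ[\bF]$ is a local quasi-isomorphism.
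\end{lemma}

\begin{proof}
Let $A$ be a local ring. Then $\GL(A)\to\GL(A/I)$ is surjective, so $B\GL(A)\to B\GL(A/I)$ is a Kan fibration. The inverse image of $\Volo(A/I,0)$ is $\Volo(A,I)$. By Suslin's theorem,
\[
 \Volo(A,I)\simeq B\GL(A)\times^h_{B\GL(A/I)^+}\Volo(A/I,0)^+ .
\]
So on stalks $\Volo\to\bF$ is a homotopy base change of $B\GL(A)\to B\GL(A)^+$. Its homotopy fibers are therefore acyclic.
\end{proof}

\begin{theorem}\label{thm:Chern}
For $i\ge0$ there is a morphism $\CC_i\colon\Omega^\infty\KK^\rel\to K(z^i,0)$ in the Nisnevich-local homotopy category of pointed simplicial presheaves on $\MSm$. It induces maps
\[
 \CC_{n,i}\colon\KK_n(X,D)\to\mathbb H^{-n}(X_\Nis,z^i)
\]
which are natural in $(X,D)$ and additive for $n>0$.
\end{theorem}

\begin{proof}
Let $\CC_0$ be the first projection in \eqref{eq:Krel}. For $i\ge1$, Lemma \ref{lem:Volodin} turns $c_i$ into a map $\tilde\bbZ[\bF]\to z^i$. This is the same as a pointed map from $\bF$ to the Eilenberg--Mac\,Lane object $K(z^i,0)$. Compose it with the second projection in \eqref{eq:Krel} to get $\CC_i$. Now map $\Omega^\infty\KK(X,D)$ to the derived sections of $\Omega^\infty\KK^\rel$ over $(X,D)$, apply $\CC_i$, and take $\pi_n$.
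\end{proof}

\section{Whitney sum formula}\label{sec:Whitney}

We compute $\gamma$ on a block sum. The resulting formula also identifies our classes when $D=\emptyset$. In the first two subsections we fix $(X,D)$ and work in $D(X_\Nis)$. The complexes that we tensor have torsion-free stalks, so their tensor products are derived ones.

\subsection{Algebraic join}

Give $X\times X$ the divisor $D\times X+X\times D$, and let $\delta$ be the diagonal. Let $\iota_1,\iota_2\colon\cQ\to\cQ$ be induced by the embeddings of $\bbP^\infty$ as the odd and the even coordinates.

For a prime cycle $V$ of $\cQ_r$ in degree $n$, let $\hat V\subset X^\circ\times\bbA^r\times\square^n$ be its affine cone. On each face, the zero section meets $\hat V$ in a subset of less than the full dimension. So forming cones commutes with the face maps. The \emph{join} $V\#W$ is the cycle over $X\times X$ whose cone is $\hat V\times\hat W$, with the coordinates interleaved. It lies over the product of the images of $V$ and $W$, so it satisfies the modulus condition. We obtain morphisms
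\[
 \cQ\otimes\cQ\xrightarrow{\ \#\ }\delta^{-1}\cQ_{X\times X}\xrightarrow{\ \delta^*\ }\cQ .
\]

\begin{lemma}\label{lem:join}
Under $\theta$, the maps $\iota_1$ and $\iota_2$ become the identity of $\cZ$, and $\delta^*\circ\#$ becomes the product of $\cZ$.
\end{lemma}

\begin{proof}
The first claim follows from Remark \ref{rem:linear}. For the second, note that
\[
 (V\times\bbP^{i-1})\#(W\times\bbP^{j-1})=(V\times W)\times L
\]
with $L$ linear of dimension $i+j-1$. By the same remark, $\#$ corresponds to the external product. Finally $\theta$ commutes with $\delta^*$, and the product of $\cZ$ is $\delta^*$ of the external product.
\end{proof}

\subsection{The formula}

Let $M$ be an $n$-cube of type $\sigma$ and $N$ an $m$-cube of type $\tau$, in disjoint variables. Then $M\oplus N$ is an $(n+m)$-cube of type $\sigma\oplus\tau$. This defines chain maps $\oplus\colon P^\sigma\otimes P^\tau\to P^{\sigma\oplus\tau}$. They are compatible with $\varepsilon$, with the group actions and with inclusions of orders.

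\begin{lemma}\label{lem:sum}
The pull-back $\delta^*(\gamma(M)\#\gamma(N))$ is defined as a cycle, and in $\cQ$ we have
\[
 \gamma(M\oplus N)=\varepsilon(N)\,\iota_1\gamma(M)+\varepsilon(M)\,\iota_2\gamma(N)+\delta^*\bigl(\gamma(M)\#\gamma(N)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\ker M\subset X^\circ\times\bbA^r\times\square^n$ be the subscheme $My=0$. By Lemma \ref{lem:cycle}(2), its part over each $x\times F$ has dimension $\dim F$. So it is a complete intersection, as are $\ker M\times\ker N$ and its inverse image $\ker(M\oplus N)$ under $\delta$, on every face. As in Lemma \ref{lem:cycle}(3), it follows that
\[
 [\ker(M\oplus N)]=\delta^*\bigl([\ker M]\times[\ker N]\bigr).
\]
By (c), $\det M$ is nonzero at the generic points of $X^\circ\times\square^n$. So the zero section occurs in $[\ker M]$ with multiplicity one, and $[\ker M]=[0]+\widehat{\gamma(M)}$. Expand the product and discard the zero section. The two mixed terms are the cones of $\iota_1\gamma(M)\times\square^m$ and $\square^n\times\iota_2\gamma(N)$. They are degenerate unless $m=0$, respectively $n=0$.
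\end{proof}

\begin{theorem}\label{thm:Whitney}
For $\alpha,\beta\in\KK_0(X,D)$ and $i\ge1$,
\[
 \CC_{0,i}(\alpha+\beta)=\CC_{0,i}(\alpha)+\CC_{0,i}(\beta)+\sum_{0<j<i}\CC_{0,j}(\alpha)\cdot\CC_{0,i-j}(\beta).
\]
\end{theorem}

\begin{proof}
The maps $\oplus$ induce a morphism
\[
 \cP\otimes\cP\simeq\hocolim_{\sigma,\tau}\,(P^\sigma\otimes P^\tau)_{h(T^\sigma\times T^\tau)}\longrightarrow\cP
\]
lying over $\oplus\colon\bbZ[\Volo]\otimes\bbZ[\Volo]\to\bbZ[\Volo]$. By Lemmas \ref{lem:sum} and \ref{lem:join},
\[
 c\circ\oplus=c\otimes\varepsilon+\varepsilon\otimes c+c\cdot c
\]
as morphisms $\bbZ[\Volo]\otimes\bbZ[\Volo]\to\cZ$, where $\varepsilon$ is the augmentation. By Lemma \ref{lem:Volodin} the same holds with $\bF$ in place of $\Volo$. Under \eqref{eq:Krel}, $\alpha$ and $\beta$ give maps $*\to\bF$ in the local homotopy category, and $\alpha+\beta$ gives their sum under $\oplus$. Evaluate the identity on these two maps.
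\end{proof}

\subsection{Comparison with Bloch's classes}

\begin{theorem}\label{thm:Bloch}
For $D=\emptyset$, the maps $\CC_{n,i}$ are Bloch's Chern classes.
\end{theorem}

\begin{proof}
Let $i\ge1$. On pairs with empty divisor we have $\Volo=B\GL$ and $\bF=B\GL^+$. Bloch's classes are obtained by Gillet's procedure \cite{Gi}, that is, as in Theorem \ref{thm:Chern}, from the standard Chern classes in $H^{2i}(B\GL,\bbZ(i))$. So we must show that $c_i$ is the standard class.

The ring $\bigoplus_iH^{2i}(B\GL,\bbZ(i))$ is the polynomial ring on the standard classes. Indeed, it is computed by Grassmannians \cite[\S4, Proposition 3.7]{MV}. Hence a class of weight $i$ is determined by its value on the bundle $\bigoplus_{j=1}^i\mathrm{pr}_j^*\cO(1)$ over $(\bbP^i)^i$. By Theorem \ref{thm:Whitney}, it suffices to treat line bundles, that is, to compute $c$ on $B\Gm=B\GL_1$.

By Lemma \ref{lem:resolution} with $r=1$, we may compute it on $(P^\sigma_1)_{h\Gm}$. There $\gamma$ takes values in $\cQ_1=\theta(z^1)$. So $c_i$ vanishes on $B\Gm$ for $i>1$. Since $z^1\simeq\Gm[1]$ by \cite[Theorem 6.1]{Bl}, the class $c_1$ is a pointed map $B\Gm\to B\Gm$. Such a map is determined by its effect on $\pi_1$. For a unit $u$, the loop $[u]$ lifts to the $1$-cycle
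\[
 [u]\otimes1+(1-t+tu)\ \in\ (P^\sigma_1)_{h\Gm}.
\]
Its image under $\gamma$ is $\mathrm{div}(1-t+tu)$, the standard representative of $u$ in $\CH^1(X,1)$. So $c_1$ is the identity of $B\Gm$, which is the usual first Chern class.\footnote{With the opposite sign convention for $\mathrm{Pic}(X)\cong\mathbb H^0(X,\Gm[1])$, replace $\theta$ by $(-1)^i\theta$ on $z^i$. No other assertion is affected.}
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\appendix
\section{Pull-backs and products of cycles}\label{app}

This appendix recalls the structures on relative motivic cohomology to which Theorem \ref{thm:main} refers.

\subsection{The moving lemma}

Let $S$ be a finite set of morphisms $(X',D')\to(X,D)$ in $\MSm$ with a common target, and let $Y$ be a projective space, possibly a point. For $U$ \'etale over $X$, consider the prime cycles of $z^i(U\times Y|D_U\times Y,\bullet)$ whose inverse image in $(U\times_XX')\times Y\times F$ has codimension at least $i$, for all members of $S$ and all faces $F$. They span a subcomplex, which we mark by a subscript $S$.

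\begin{theorem}{\upshape (Kai \cite{Ka})}\label{thm:Kai}
The inclusion of this subcomplex is a quasi-isomorphism on $X_\Nis$.
\end{theorem}

This is \cite[Theorem 2]{Ka}, in the form with an auxiliary factor $Y$ stated at the end of \S1 there. It is applied to the constructible sets $C_d\subset X^\circ$ of points over which some member $X'\to X$ of $S$ has a fiber of dimension at least $\dim X'-d$.

For $f\in S$, Serre's Tor formula defines $f^*$ on $z^i_S$ and on $\cQ_S$, and $f^*$ commutes with $\theta$. Theorem \ref{thm:Kai} makes it a morphism of derived categories. This is the pull-back on relative motivic cohomology. The product is
\[
 z^i\otimes z^j\xrightarrow{\ \times\ }\delta^{-1}z^{i+j}_{X\times X}\xrightarrow{\ \delta^*\ }z^{i+j},
\]
where $\delta\colon(X,D)\to(X\times X,D\times X+X\times D)$ is the diagonal. On cycles that meet properly it is the intersection product, so it is the product used in \cite{IK}.

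\subsection{The complexes on the big site}

That these pull-backs can be made coherent is known, see \cite{Le} and \cite[\S1]{Ka}. We record the form that we need.

\begin{proposition}\label{prop:global}
The complexes $z^i$, $\cZ$ and $\cQ$ on the small sites are the restrictions of objects of $D(\MSm)$ whose pull-backs are those just defined. The maps $\theta\colon\cZ\to\cQ$ and $\gamma\colon\cP\to\cQ$ come from morphisms in $D(\MSm)$.
\end{proposition}

\begin{proof}
Let $s=((X_0,D_0)\to\dots\to(X_p,D_p))$ be a simplex of the nerve of $\MSm$. Let $\cQ_s$ be the subcomplex on $(X_p)_\Nis$ given by the set of composites $X_j\to X_p$. Pull-back of cycles makes
\[
 s\mapsto R\Gamma((X_p)_\Nis,\cQ_s)
\]
a contravariant functor on the category of simplices. By Theorem \ref{thm:Kai}, it inverts the maps that preserve the last vertex. The last vertex functor exhibits any category as the $\infty$-categorical localization of its category of simplices at these maps \cite[\S7.3]{Ci}. So our functor descends to $\MSm$. Chains of \'etale maps impose no condition on cycles, so on each small site the result is $R\Gamma(-,\cQ)$. In particular it satisfies Nisnevich hyperdescent.

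The same applies to $z^i$ and $\cZ$, and $\theta$ is natural in $s$. By Lemma \ref{lem:cycle}, $\gamma$ maps $\cP(X_p,D_p)$ into $\cQ_s(X_p)$, naturally in $s$. So both maps descend as well.
\end{proof}

\end{document}
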